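\documentclass[12pt,a4paper,leqno]{amsart}
\advance\textwidth by 2.5cm
\advance\oddsidemargin by -1.6cm \advance\evensidemargin by -1.6cm
\usepackage{amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Burgers equation with L\'evy white noise]
{The two dimensional Burgers equation driven by a L\'evy white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scalar viscous Burgers equation on the two dimensional torus
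perturbed by a L\'evy white noise, that is, by a subordinated cylindrical
Wiener process. Every jump of this noise is a spatial white noise, and in
dimension two such a jump is critical for the scaling of the equation. We prove
that the solutions of the regularized equations converge, for all times, to a
limit which does not depend on the regularization. The result covers the
$\alpha$-stable white noise for every $\alpha\in(0,2)$. No smallness is assumed,
and the nonlinearity is not weakened as the cut-off is removed. The main step is
to show that a white noise of arbitrary amplitude is an admissible initial
condition. We also answer a question of Brze\'zniak and Zabczyk on the one
dimensional equation.
\end{abstract}

\maketitle

\section{Introduction}

For Gaussian noise the stochastic Burgers equation is a classical subject. In
one space dimension it was solved in \cite{BCJ} and \cite{DDT}, and in two
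dimensions quadratic equations with space-time white noise are accessible by the
method of Da Prato and Debussche \cite{DD}. Much less is known when the noise is
white in space and has jumps. Brze\'zniak and Zabczyk \cite{BZ} introduced the
\emph{L\'evy white noise}
\begin{equation}\label{eq-Y}
Y(t)=W(Z(t)),\quad t\ge0,
\end{equation}
where $W$ is a cylindrical Wiener process on a Hilbert space $H$ and $Z$ is an
independent subordinator. They studied the corresponding Ornstein--Uhlenbeck
process with a view to nonlinear equations. As a test case they solved the one
dimensional Burgers equation for $H=H^{\theta,2}(0,1)$, $0<\theta<\frac12$, and
left the case $H=L^2(0,1)$ as an open problem. Later papers, for instance
\cite{DXZ}, deal with one dimension and a spatially regular noise.

Here we take $H=L^2$ and pass to dimension two. We consider
\begin{equation}\label{eq-B}
du=\Big(\Delta u-\frac12\partial_x(u^2)\Big)dt+dY(t),\qquad u(0)=u_0,
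\end{equation}
on the torus $\T^2=\R^2/\mathbb Z^2$, whose points are written $z=(x,y)$. With a
Gaussian $Y$ this is the transport model of Hwa and Kardar \cite{HK}.

The jumps make the problem harder than the Gaussian one. A jump of $Z$ of size
$\lambda^2$ adds $\lambda\xi$ to the solution, where $\xi$ is a spatial white
noise. The transformation $u\mapsto ru(r^2t,rz)$ preserves both the unforced
equation and the law of the planar white noise. Hence, after the jump, the ratio
of the nonlinear term to the linear one is of order $\lambda$ at \emph{every}
small scale. The square of $e^{t\Delta}\xi$ is not integrable near $t=0$.
Moreover $\sup_{t\le1} t^{1/2}|e^{t\Delta}\xi|_\infty=\infty$ almost surely, so
fixed point arguments in critical spaces, as in \cite{KT}, do not apply even for
small $\lambda$.

To state the results we need three definitions. As in \cite{BZ}, we write
$Z\in\Sub(p)$ if the intensity measure $\rho$ of $Z$ satisfies
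$\int_0^1\eta^{p/2}\rho(d\eta)<\infty$. For the $\alpha$-stable white noise this
holds if and only if $p>\alpha$. A \emph{cut-off} is a Fourier multiplier $\Pi$
whose symbol is real, even, finitely supported and bounded by $1$ in absolute
value. We write $\Pi_N\to I$ if the symbols converge pointwise to $1$. Finally,
$E$ is the completion of $C^\infty(\T^2)$ in the norm
\[
|f|_E=\int_\T\ \sup_J\Big|\int_Jf(x,y)\,dx\Big|\,dy ,
\]
where $J$ runs over the intervals of length at most $1$. It is a space of
distributions, and $|f|_E\le|f|_{L^1}$. When the forcing is smooth in space,
equation \eqref{eq-B} is well posed in $E$, see Section \ref{sec-prelim}. Our
main result is the following.

\begin{theorem}\label{thm-main}
Suppose that $Z$ has no drift and belongs to $\Sub(p)$ for some $p<2$, and let
$u_0\in E$. For $\kappa\ge0$ let $Y_\kappa$ be obtained from $Y$ by deleting the
jumps at which $\Delta Z\le\kappa$, so that $Y_0=Y$. Let $\Pi_N\to I$ and
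$0\le\kappa_N\to0$, and let $u_N$ solve \eqref{eq-B} with $Y$ replaced by
$\Pi_NY_{\kappa_N}$.

Then for every $t\ge0$ the sequence $u_N(t)$ converges in $E$, in probability.
The limit $u(t)=u(t;u_0)$ does not depend on $(\Pi_N)$ and $(\kappa_N)$. It is
adapted to $Y$, and $|u(t;u_0)-u(t;u_0')|_E\le|u_0-u_0'|_E$ almost surely.
\end{theorem}

The heart of the matter is the case of a single jump.

\begin{theorem}\label{thm-data}
Let $\xi$ be a white noise on $\T^2$, and let $\lambda>0$ and $u_0\in E$ be
arbitrary. If $\Pi_N\to I$, then the solutions of
\begin{equation}\label{eq-free}
u_t+uu_x=\Delta u
\end{equation}
with the initial data $u_0+\lambda\Pi_N\xi$ converge in $E$, in probability, at
every time $t>0$. The limit does not depend on $(\Pi_N)$. It has a version $u$
which is a smooth solution of \eqref{eq-free} on $(0,\infty)\times\T^2$, and
$\lb u(t),\phi\rb\to\lb u_0+\lambda\xi,\phi\rb$ in probability as $t\searrow0$,
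for every $\phi\in C^\infty(\T^2)$.
\end{theorem}

Thus, when $Z$ has finitely many jumps in bounded intervals, the process $u$ of
Theorem \ref{thm-main} solves \eqref{eq-free} classically between the jump times
and has the same jumps as $Y$. In general it is the limit of such solutions.

Parabolic equations with Gaussian initial data are well understood below the
critical scaling, see for instance \cite{CM}. At the critical scaling, the
results for white noise data known to us, namely \cite{GRZ} and \cite{CD} for
reaction-diffusion equations, require a coupling constant which tends to zero as
the cut-off is removed. The same device is used in \cite{CGT} for the two
dimensional Burgers equation with conservative Gaussian noise. In Theorem
\ref{thm-data} the coupling is fixed and arbitrary. The absence of a threshold
for $\lambda$ is not a general feature of critical problems. For Burgers
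equations of gradient type the Hopf--Cole transformation turns critical Gaussian
data into a multiplicative chaos, which freezes at a finite amplitude, see
\cite{FLR,MRV}. No such transformation is available for \eqref{eq-free}.

The method of the proof is as follows. We write $u=X+v_x$, where $X$ is the
Ornstein--Uhlenbeck process and $v$ solves a Hamilton--Jacobi equation. The
derivative of $v$ with respect to the noise is an average over a backward
diffusion. The drift of this diffusion is singular but horizontal, so its second
coordinate is a Brownian motion whatever the noise does. This fact, Oleinik's
inequality \cite{Ol} and the Gaussian Poincar\'e inequality give scale invariant
bounds on $v-\E v$. A similar interplay of Gaussian concentration with bounds on
optimal paths appears in \cite{DEP} and \cite{OPW}.

For two cut-offs, the difference $v-v'$ along a backward diffusion is
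essentially a martingale. The diffusion favours atypical points, so bounds at a
fixed point cannot be used directly. However, its density at time $4^{-n}$ is at
most $4^n$, and we show that large values on $n$ scales together are much less
likely than $4^{-n}$. It follows that the martingale is bounded in $L^2$. We
then show that it is asymptotically deterministic. These two stages are
reminiscent of the uniqueness proof for the Liouville quantum gravity metric
\cite{GM}.

Section \ref{sec-prelim} collects Gaussian and deterministic tools. In Sections
\ref{sec-one} and \ref{sec-many} we estimate the solution after one jump, first
on a single scale and then on many scales at once. Theorem \ref{thm-data} is
proved in Section \ref{sec-data} and Theorem \ref{thm-main} in Section
\ref{sec-levy}. In Section \ref{sec-1d} we settle the one dimensional problem
of \cite{BZ}.

\section{Preliminaries}\label{sec-prelim}

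We write $|\cdot|$ and $|\cdot|_\infty$ for the norms of $L^2(\T^2)$ and
$L^\infty(\T^2)$, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. We put
$P_t=e^{t\Delta}$, $\bar f(y)=\int_\T f(x,y)\,dx$ and $f^\circ=f-\bar f$.
Functions on $\T^2$ are identified with periodic functions on $\R^2$. Note that
$|f_x|_E\le2|f|_\infty$ and that $P_t$ is a contraction of $E$.

\subsection{Subordination and Gaussian estimates}
Let $(\tau_i,\eta_i)$ be the times and sizes of the jumps of a subordinator $Z$
without drift. The range of $Z$ has Lebesgue measure zero, and therefore
\begin{equation}\label{eq-jumps}
Y(t)=\sum_{\tau_i\le t}\sqrt{\eta_i}\,\xi_i ,
\end{equation}
where, given $Z$, the $\xi_i$ are independent white noises. The triples
$(\tau_i,\eta_i,\xi_i)$ form a Poisson point process.

Let $F$ be a locally Lipschitz function of finitely many coordinates of a white
noise. We denote by $D_kF$ its derivative in the direction $k\in L^2(\T^2)$ and
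put $|DF|=\sup_{|k|\le1}|D_kF|$. The Gaussian Poincar\'e inequality, see
\cite{Pi}, states that with a universal constant $C$,
\begin{equation}\label{eq-poinc}
\|F-\E F\|_q\le C\sqrt q\,\big\||DF|\big\|_q,\qquad 2\le q<\infty .
\end{equation}
Let $(e_\ell)$ be the real trigonometric basis and let $g_\ell$ be independent
standard normal variables. The embedding $H^{\eps,r}\subset L^\infty$,
$r>2/\eps$, gives
\begin{equation}\label{eq-gsup}
\Big\|\,\Big|\sum_\ell c_\ell g_\ell e_\ell\Big|_\infty\Big\|_q^2
\le C_{q,\eps}\sum_\ell(1+|\ell|)^{2\eps}c_\ell^2,\qquad \eps>0,\ q<\infty .
\end{equation}

\subsection{Backward diffusions}
Let $b(t,z)$ be bounded, with bounded spatial derivatives, and let $B$ be a
planar Brownian motion with generator $\Delta$. The \emph{backward diffusion}
with drift $b$, started from $z\in\R^2$ at time $t$, is the solution of
\[
\gamma_s=z-(1,0)\int_s^tb(r,\gamma_r)\,dr+B_{t-s},\qquad 0\le s\le t .
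\]
It is always driven by a motion $B$ independent of the noise. The symbol $\bE$
denotes the expectation over $B$ and the starting point, with the noise fixed.
We use the following facts.
\begin{itemize}
\item[(D1)] If $f_t+bf_x-\Delta f=F$, then
$f(s,\gamma_s)+\int_s^tF(r,\gamma_r)\,dr$ is a martingale as $s$ decreases.
\item[(D2)] The second coordinate of $\gamma$ is a Brownian motion. For a fixed
$B$ and $y$, the first coordinate of $\gamma_s$ is an increasing function of $x$
which commutes with integer shifts.
\item[(D3)] If $b_x(r,\cdot)\le1/r$ for all $r$, and $z$ is uniformly
distributed on $\T^2$, then the law of $\gamma_s$ on $\T^2$ has a density
bounded by $t/s$.
\end{itemize}
The first is the It\^o formula. The other two hold because the derivative of the
first coordinate of $\gamma_s$ with respect to $x$ equals
$\exp(-\int_s^tb_x(r,\gamma_r)\,dr)$, which in the case (D3) is at least $s/t$.

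\subsection{The equation with a regular forcing}
In this subsection the initial data are smooth, and $Y$ is a deterministic
c\`adl\`ag function with values in a finite dimensional space of smooth
functions. Let $X$ solve $dX=\Delta X\,dt+dY$, $X(0)=u_0$. Then the solution of
\eqref{eq-B} is $u=X+v_x$, where
\begin{equation}\label{eq-HJ}
v_t=\Delta v-\tfrac12(X+v_x)^2,\qquad v(0)=0 .
\end{equation}
The maximum principle bounds $v_x$ on bounded time intervals. So \eqref{eq-HJ}
has a unique global solution, which is smooth in $z$ and locally Lipschitz in
$t$. The average $\bar u$ equals $\bar X$.

\begin{lemma}\label{lem-det}
\begin{itemize}
\item[(i)] If $u$ and $u'$ are solutions with the same forcing, then
$|u(t)-u'(t)|_E$ is a nonincreasing function of $t$.
\item[(ii)] If $Y=0$, then $u_x\le1/t$ and $|u-\bar u|\le1/t$. Moreover, for
every $l>0$,
\begin{equation}\label{eq-semi}
|u(t,x,y)|\le\frac l{2t}+\frac1l\max_\pm\Big|\int_x^{x\pm l}u(t,x',y)\,dx'\Big| .
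\end{equation}
\item[(iii)] Let $X'$ solve the linear equation with data $(u_0',Y')$, and let
$\hat u$ solve \eqref{eq-B} with data $(u_0+u_0',Y+Y')$. Then
\[
|\hat u(t)-u(t)-X'(t)|_E\le\int_0^t|X'|_\infty\big(|X'|_\infty+2|u|_\infty\big)\,ds .
\]
\item[(iv)] Let $v$ and $v'$ solve \eqref{eq-HJ} with $X$ and $X'$ respectively.
Then for $0<\eps\le1$,
\[
|v(t)-v'(t)|_\infty\le\frac1\eps\int_0^t|X-X'|_\infty^2\,ds
+\eps\int_0^t\big(|X|_\infty^2+|X'|_\infty^2\big)\,ds .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $b=(u+u')/2$ and $s<t$. Solve $f_t+bf_x=\Delta f$ on $\R\times\T$,
starting at time $s$ from a primitive in $x$ of $(u-u')(s)$. Then $f_x=u-u'$,
since both sides solve $w_t+(bw)_x=\Delta w$. By (D1) and (D2),
\[
\int_J(u-u')(t,x,y)\,dx=\bE\int_{J'}(u-u')(s,x,y')\,dx ,
\]
where $J'$ is a random interval of length at most $1$ and $y'-y$ is a Brownian
increment. It remains to take the supremum over $J$ and to integrate in $y$.

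(ii) The function $w=u_x$ solves $w_t+uw_x+w^2=\Delta w$. Hence $w\le1/t$, which
is Oleinik's inequality. The remaining bounds follow by integration in $x$.

(iii) We have $\hat u-u-X'=f_x$ with $f=\hat v-v$, and
\[
f_t+\big(u+X'+\tfrac12f_x\big)f_x-\Delta f=-\tfrac12X'(X'+2u).
\]
The maximum principle gives the claim.

(iv) We use the usual convexity argument. Put $\mu=1-\eps$ and $f=\mu v-v'$.
Then $u'=U-f_x$ with $U=\mu u+(X'-\mu X)$, and
$U^2\le\mu u^2+\eps^{-1}(X'-\mu X)^2$. Therefore
\[
f_t+\big(U-\tfrac12f_x\big)f_x-\Delta f=\tfrac12(U^2-\mu u^2)
\le\eps^{-1}(X'-X)^2+\eps X^2 .
\]
Since $v\le0$, we have $v-v'\le f$. We apply the maximum principle and then
exchange $v$ and $v'$.
\end{proof}

By (i), solutions are defined for all $u_0\in E$ by continuity. We denote the
flow of \eqref{eq-free} on $E$ by $S_t$. By (ii) and interior parabolic
regularity, $S_tf$ is a smooth solution for $t>0$, for every $f\in E$.

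\section{Space regularity after one jump}\label{sec-one}

In this section and the next, $\Pi$ is a cut-off, $0<\lambda\le\lambda_0$, and
\begin{equation}\label{eq-one}
u(t)=S_t(\lambda\Pi\xi^\circ),\qquad X(t)=\lambda P_t\Pi\xi^\circ,\qquad u=X+v_x,
\qquad 0\le t\le1 .
\end{equation}
Constants may depend on $\lambda_0$, but never on $\lambda$ or $\Pi$. All these
fields are stationary in $z$. In particular $\E v$ depends on $t$ only, and
$u=X+\tilde v_x$ with $\tilde v=v-\E v$. We put $t_j=4^{-j}$. Since only
$\xi^\circ$ enters, we differentiate in directions $k$ with $\bar k=0$.

\begin{lemma}\label{lem-der}
Let $\gamma$ be the backward diffusion with drift $u$, started at time $t$ from
a point with law $\pi$. Put $U(s)=(\bE\,u(s,\gamma_s)^2)^{1/2}$, and suppose
that the second coordinate of $\gamma_s$ has a density on $\T$ bounded by
$d(s)$. Then
\begin{align}
\int|D_kv(t,z)|\,\pi(dz)&\le\lambda\int_0^tU(s)\,d(s)^{1/2}\,
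|P_s\Pi k|_{L^2_yL^\infty_x}\,ds,\label{eq-der1}\\
\int|D_kv(t,z)|\,\pi(dz)&\le\lambda\Big(d(0)\int_0^tU(s)\,ds\Big)^{1/2}|k| .
\label{eq-der2}
\end{align}
One can always take $d(s)=C(t-s)^{-1/2}$.
\end{lemma}

\begin{proof}
The last assertion follows from (D2). The function $f=D_kv$ solves
\[
f_t+uf_x-\Delta f=-\lambda uP_t\Pi k,\qquad f(0)=0 .
\]
So $f(t,z)=-\lambda\bE\int_0^t(uP_s\Pi k)(s,\gamma_s)\,ds$, and the
Cauchy--Schwarz inequality gives \eqref{eq-der1}.

Let $K$ be a periodic primitive in $x$ of $\lambda\Pi k$. Then $f+P_tK$ solves
the homogeneous equation, and so $f(t,z)=\bE[K(\gamma_0)-K(z+B_t)]$. The two
points have the same second coordinate, and their first coordinates differ by
$\int_0^tu(s,\gamma_s)\,ds$. By periodicity,
\[
|K(x,y)-K(x',y)|\le\lambda|x-x'|^{1/2}|\Pi k(\cdot,y)|_{L^2(\T)}
\quad\text{for all }x,x'\in\R .
\]
Another use of the Cauchy--Schwarz inequality gives \eqref{eq-der2}.
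\end{proof}

\begin{proposition}\label{prop-one}
Let $q<\infty$ and $\eps>0$. If $\mathcal C$ is a cylinder
$[t_{j+1},t_j]\times\{|z-z_0|\le2^{-j}\}$, then
\begin{equation}\label{eq-loc}
\big\|\sup_{\mathcal C}|\tilde v|\big\|_q\le C_q\lambda^2,\qquad
\big\|\sup_{\mathcal C}|X|\big\|_q\le C_q\lambda2^j .
\end{equation}
Moreover, for $0<t\le1$ and bounded $\phi$,
\begin{gather}
\big\||\tilde v(t)|_\infty\big\|_q\le C_{q,\eps}\lambda^2t^{-\eps},\qquad
\big\||u(t)|_\infty\big\|_q\le C_{q,\eps}\lambda t^{-1/2-\eps},\label{eq-glob}\\
\|\lb\tilde v(t),\phi\rb\|_2\le C|\phi|_\infty t^{1/4}.\label{eq-trace}
\end{gather}
\end{proposition}

\begin{proof}
We may assume that $q\ge8$. The number $K=\sup_{t\le1}t^{1/2}\|u(t,0)\|_q$ is
finite, because $|u|\le|u(0)|_\infty$. For the diffusion started at $(t,z)$, the
quantity $\E\bE|u(s,\gamma_s)|^q$ does not depend on $z$. Averaging over $z$ and
using (D3), we obtain
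\begin{equation}\label{eq-U}
\|U(s)\|_q\le(t/s)^{1/8}Ks^{-1/2}.
\end{equation}
Since $|P_s\Pi k|_{L^2_yL^\infty_x}\le Cs^{-1/4}|k|$, inequalities
\eqref{eq-poinc} and \eqref{eq-der1} give
\[
\|\tilde v(t,z)\|_q\le C_q\lambda K\int_0^t(t/s)^{1/8}s^{-3/4}(t-s)^{-1/4}\,ds
= C_q'\lambda K .
\]
Also $\|X(t,z)\|_q\le C_q\lambda t^{-1/2}$. We insert $u=X+\tilde v_x$ in
\eqref{eq-semi} with $l=Kt^{1/2}$ and find that $K\le K/2+C_q\lambda$. Thus
\[
\|u(t,z)\|_q\le C_q\lambda t^{-1/2},\qquad\|\tilde v(t,z)\|_q\le C_q\lambda^2 .
\]
Now $\tilde v_t-\Delta\tilde v=-\frac12(u^2-\E u^2)$. For $q>2$, the interior
estimate for the heat equation \cite{LSU} bounds $\sup_{\mathcal C}|\tilde v|$
by the $L^q$ averages of $\tilde v$ and of $t_j(u^2-\E u^2)$ over
$[t_{j+2},t_j]\times\{|z-z_0|\le2^{1-j}\}$. This proves the first bound in
\eqref{eq-loc}, and the second one follows in the same way.

Covering $\T^2$ by $C/t$ discs and taking $q$ large, we get the first bound in
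\eqref{eq-glob} and the analogue of the second one for $X$. By
\eqref{eq-semi},
$|u(t)|_\infty\le|X(t)|_\infty+2(|\tilde v(t)|_\infty/t)^{1/2}$, which completes
the proof of \eqref{eq-glob}. Finally, \eqref{eq-trace} follows from
\eqref{eq-poinc}, \eqref{eq-U} and \eqref{eq-der1} with the uniform law $\pi$,
for which $d(s)=1$.
\end{proof}

\section{Estimates on many scales}\label{sec-many}

We fix $a=0.01$ and put $\omega_j(z)=1+2^j|z|$ for $z\in\R^2$. The size of the
solution near the origin on the scale $2^{-j}$ is measured by
\begin{gather*}
\Theta_j=1+\sup_{t\in[t_{j+1},t_j],\ z\in\R^2}\ \omega_j(z)^{-a}
\Big(|\tilde v(t,z)|+|t^{1/2}X(t,z)|^{3/2}\Big),\\
\Psi_j=\sum_{i\ge j}2^{-a(i-j)}\Theta_i .
\end{gather*}
Summing the $q$-th moments in \eqref{eq-loc} over a lattice of cylinders, with
$aq>2$, we see that
\begin{equation}\label{eq-mom}
\|\Theta_j\|_q\le\|\Psi_j\|_q\le C_q\quad\text{for all $j\ge0$ and }q<\infty .
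\end{equation}
For $1\le L\le2^j$ we also consider the average
\[
\Phi_j=\frac1{|Q_j|}\int_{Q_j}\tilde v(t_j,z)\,dz,\qquad
Q_j=[0,2^{-j}]\times[0,L2^{-j}].
\]

\begin{lemma}\label{lem-path}
\begin{itemize}
\item[(i)] For $0<s\le t_j$ and $z\in\R^2$,
\begin{equation}\label{eq-drift}
|u(s,z)|\le Cs^{-1/2}(t_j/s)^a\omega_j(z)^a\Psi_j^{0.68}.
\end{equation}
\item[(ii)] Consider a piece of a backward diffusion, on a subinterval of
$[0,t_j]$, which passes through a point $z$. Suppose that its drift satisfies
\eqref{eq-drift} and that the oscillation of its Brownian part is at most
$2^{-j}\beta$. Then along this piece
$\omega_j(\gamma_s)\le C(\omega_j(z)+\beta+\Psi_j^{0.7})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s\in[t_{i+1},t_i]$, $i\ge j$, and apply \eqref{eq-semi} with
$l=2^{-i}\Theta_i^{1/2}$. On the segment involved we have
$\omega_i\le2\omega_i(z)\Theta_i^{1/2}$. So there
$|\tilde v|+|s^{1/2}X|^{3/2}\le2\omega_i(z)^a\Theta_i^{1+a/2}$. Hence
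$|u(s,z)|\le C2^i\omega_i(z)^a\Theta_i^{0.68}$. Since
$\omega_i\le2^{i-j}\omega_j$ and $\Theta_i\le2^{a(i-j)}\Psi_j$, we get (i).

By (i), the maximum $R$ of $\omega_j(\gamma_s)$ satisfies
$R\le\omega_j(z)+\beta+CR^a\Psi_j^{0.68}$. As $0.68/(1-a)<0.7$, part (ii)
follows.
\end{proof}

The next lemma says that $\Theta_j$ and $\Phi_j$ depend mainly on frequencies
close to $2^j$. Let $k_i$ be the part of $k$ with frequencies
$2^i\le|\ell|<2^{i+1}$, and put
\begin{equation}\label{eq-khat}
\hat k_j=\sum_{i\ge0}2^{-|i-j|/20}|k_i|,\qquad\text{so that}\quad
\sum_j\hat k_j^2\le C|k|^2 .
\end{equation}

\begin{lemma}\label{lem-local}
We have $|D_k\Theta_j|\le C\Psi_j^{0.45}\hat k_j$ and
$|D_k\Phi_j|\le CL^{-1/20}\Psi_j^{0.45}\hat k_j$.
\end{lemma}

\begin{proof}
Let $t\in[t_{j+1},t_j]$. By Lemma \ref{lem-path}, the diffusion started at
$(t,z)$ satisfies
\[
U(s)\le Cs^{-1/2}(t_j/s)^aA,\qquad A=\omega_j(z)^a\Psi_j^{0.7}.
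\]
By Bernstein's inequality in the variable $x$,
$|P_s\Pi k_i|_{L^2_yL^\infty_x}\le C2^{i/2}e^{-4^is}|k_i|$. With $\mu=2^it^{1/2}$,
inequality \eqref{eq-der1} gives
\[
|D_{k_i}v(t,z)|\le CA|k_i|\,\mu^{1/2}\int_0^1r^{-1/2-a}(1-r)^{-1/4}e^{-\mu^2r}\,dr
\le CA\,2^{-|i-j|/4}|k_i| .
\]
On the other hand, \eqref{eq-der2} gives $|D_{k_i}v(t,z)|\le CA^{1/2}|k_i|$. We
take the geometric mean of these two bounds, with weights $1/5$ and $4/5$, and
sum over $i$. The result is
\[
|D_kv(t,z)|\le CA^{3/5}\hat k_j\le C\omega_j(z)^a\Psi_j^{0.45}\hat k_j .
\]
Further, $|P_t\Pi k_i|_\infty\le C2^ie^{-4^it}|k_i|$, so
$t^{1/2}|D_kX(t,z)|\le C\hat k_j$. The derivative of $|t^{1/2}X|^{3/2}$ is
therefore at most $C(\omega_j(z)^a\Theta_j)^{1/3}\hat k_j$. This proves the first
claim.

For the second claim we take $t=t_j$ and the uniform law $\pi$ on $Q_j$. Now
$A=L^a\Psi_j^{0.7}$, and we may take $d(s)=2^j/L$. The bound coming from
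\eqref{eq-der1} thus gains a factor $L^{-1/2}$. The geometric mean gains the
factor $L^{3a/5-1/10}\le L^{-1/20}$.
\end{proof}

In the following key estimate the order of the moment equals the number of
scales.

\begin{proposition}\label{prop-many}
For $n\ge2$ and $1\le L\le2^{n/2}$,
\[
\Big\|\sum_{j\le n}\Psi_j^{1.1}\Big\|_n\le Cn,\qquad
\Big\|\sum_{n/2<j\le n}|\Phi_j|\Big\|_n\le CL^{-1/20}n .
\]
\end{proposition}

\begin{proof}
Put $w_j=\min(1,2^{-a(j-n)/2})$ and $F=\sum_{j\ge0}w_j\Theta_j^{1.1}$. By
\eqref{eq-mom}, $\E F\le Cn$ and all moments of $F$ are finite. Jensen's
inequality and the bound $\sum_{j\le i}w_j2^{-a(i-j)}\le Cw_i$ give
$\sum_jw_j\Psi_j^{1.1}\le CF$. By Lemma \ref{lem-local} and \eqref{eq-khat},
\[
|DF|^2\le C\sum_jw_j^2\,\Theta_j^{0.2}\,\Psi_j^{0.9}\le CF .
\]
Inequality \eqref{eq-poinc} with $q=n$ now yields
$\|F\|_n\le Cn+C(n\|F\|_n)^{1/2}$. Hence $\|F\|_n\le Cn$, which proves the first
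estimate.

Let $G$ be the sum in the second estimate. The $\Phi_j$ are centered, so
\eqref{eq-poinc}, \eqref{eq-mom} and Lemma \ref{lem-local} give
$\E G\le CL^{-1/20}n$. Moreover $|DG|^2\le CL^{-1/10}F$. We conclude by
\eqref{eq-poinc} with $q=n$.
\end{proof}

\section{White noise as an initial condition}\label{sec-data}

\begin{proposition}\label{prop-conv}
For every integer $m\ge0$, the solution $u(t_m)$ in \eqref{eq-one} converges in
$E$, in probability, as $\Pi\to I$.
\end{proposition}

\begin{proof}
Let $u,X,v$ and $u',X',v'$ correspond to two cut-offs $\Pi$ and $\Pi'$. We write
$o(1)$ for quantities which tend to zero in $L^2(\Omega)$ as $\Pi,\Pi'\to I$,
all other parameters being fixed. Put $b=(u+u')/2$, $\delta=v-v'$ and
$\tilde\delta=\delta-\E\delta$. Then $b_x\le1/t$ and
\[
\delta_t+b\delta_x-\Delta\delta=-b(X-X').
\]
From now on $\Theta_j$ and $\Psi_j$ denote the sums of the corresponding
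quantities for $u$ and $u'$, and $\Phi_j$ denotes the average of
$\tilde\delta(t_j)$ over $Q_j$. Proposition \ref{prop-many} remains true for
them, and $b$ satisfies \eqref{eq-drift}.

Let $\gamma$ be the backward diffusion with drift $b$, started at time $t_m$
from an independent uniformly distributed point $z$. In this proof $\E$ and
$\|\cdot\|_q$ refer to all the randomness. Let $\mathcal G_j$, $j\ge m$, be
generated by $\xi$, $z$ and $(B_r)_{r\le t_m-t_j}$. By (D1),
\[
M_j=\delta(t_j,\gamma_{t_j})-\int_{t_j}^{t_m}\big(b(X-X')\big)(s,\gamma_s)\,ds,
\qquad j\ge m,
\]
is a $(\mathcal G_j)$-martingale. By \eqref{eq-gsup} and \eqref{eq-glob}, the
integral is $o(1)$. Hence
\begin{equation}\label{eq-MG}
M_j=G_j+c_j+o(1),\qquad G_j=\tilde\delta(t_j,\gamma_{t_j}),
\end{equation}
with deterministic constants $c_j=\E\delta(t_j,0)$.

\medskip\noindent\emph{Step 1. Bounds along the diffusion.}
Let $n\ge2m+2$. We mark with a star the quantities of Section \ref{sec-many}
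computed with the origin moved to the point $\gamma_{t_n}$. By (D3), given
$\xi$, this point has a density on $\T^2$ bounded by $4^n$. So, by stationarity,
$\|F^*\|_n\le4\|F\|_n$ for any such quantity $F$. Proposition \ref{prop-many}
gives, for $L\le2^{n/2}$,
\begin{equation}\label{eq-star}
\Big\|\sum_{j\le n}(\Psi_j^*)^{1.1}\Big\|_n\le Cn,\qquad
\Big\|\sum_{n/2<j\le n}|\Phi_j^*|\Big\|_n\le CL^{-1/20}n .
\end{equation}
Let $2^{-j}\beta_j$ be the oscillation of $B$ on $[t_m-t_j,t_m]$. Each moment of
$\beta_j$ is bounded uniformly in $j$. By Lemma \ref{lem-path}(ii),
\begin{equation}\label{eq-offset}
\omega_j(\gamma_{t_j}-\gamma_{t_n})\le C\big(\beta_j+(\Psi_j^*)^{0.7}\big),
\qquad m\le j\le n .
\end{equation}
Since $|G_j|\le\omega_j(\gamma_{t_j}-\gamma_{t_n})^a\Theta_j^*$, Young's
inequality gives $|G_j|^{1.05}\le C((\Psi_j^*)^{1.1}+\beta_j)$. Consequently
\begin{equation}\label{eq-G}
\Big\|\sum_{m\le j\le n}|G_j|^{1.05}\Big\|_2\le Cn .
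\end{equation}

\medskip\noindent\emph{Step 2. The martingale is bounded.}
The variable $M_n$ is the conditional expectation, given $\mathcal G_n$, of the
mean of $M_{n+1},\dots,M_{2n}$. By \eqref{eq-MG}, and by \eqref{eq-G} with $2n$
in place of $n$, this mean is within $C+o(1)$ of a constant in $L^2(\Omega)$. So
$\operatorname{Var}M_n\le C+o(1)$, and therefore
\begin{equation}\label{eq-qv}
\sum_{m<j\le n}\E(M_j-M_{j-1})^2\le C+o(1),
\end{equation}
with $C$ independent of $n$. Suppose that $\Pi$ and $\Pi'$ are close enough to
$I$. Averaging \eqref{eq-star}, \eqref{eq-G} and \eqref{eq-qv} over
$n/2<j\le n$, we find a deterministic index $j$ in this range such that
\begin{equation}\label{eq-good}
n\,\E(M_j-M_{j-1})^2+\E\Psi_{j-1}^*+L^{1/20}\E|\Phi_j^*|+\E|G_j|^{1.05}\le C .
\end{equation}

\medskip\noindent\emph{Step 3. On this scale $\delta$ is almost constant.}
Consider the $\mathcal G_{j-1}$-measurable function
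\[
f(\zeta)=\delta(t_j,\zeta)-\delta(t_{j-1},\gamma_{t_{j-1}}),\qquad\zeta\in\R^2 .
\]
By \eqref{eq-good}, $\E f(\gamma_{t_j})^2\le C/n+o(1)$. For $\Lambda\ge1$ let
$\mathcal B$ and $2\mathcal B$ be the discs with centre $\gamma_{t_{j-1}}$ and
radii $\Lambda2^{-j}$ and $2\Lambda2^{-j}$. Let $\mathcal A\in\mathcal G_{j-1}$
be the event that $|b|\le\Lambda2^j$ on $[t_j,t_{j-1}]\times2\mathcal B$.

Condition on $\mathcal G_{j-1}$ and suppose that $\mathcal A$ occurs. Let
$\bE^0$ refer to the diffusion without drift on $[t_j,t_{j-1}]$, and let
$\mathcal S$ be the set of paths staying in $2\mathcal B$. The Girsanov theorem
and the Cauchy--Schwarz inequality give
\[
\bE^0\big[|f(\gamma_{t_j})|1_{\mathcal S}\big]
\le e^{C\Lambda^2}\,\E\big[f(\gamma_{t_j})^2\,\big|\,\mathcal G_{j-1}\big]^{1/2}.
\]
By scaling, the Brownian motion killed outside $2\mathcal B$ has, after the time
$t_{j-1}-t_j$, a density at least $c(\Lambda)4^j$ on $\mathcal B$. Hence
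\begin{equation}\label{eq-flat}
\E\Big[1_{\mathcal A}\,4^j\int_{\mathcal B}|f|\,d\zeta\Big]
\le C(\Lambda)n^{-1/2}+o(1).
\end{equation}

\medskip\noindent\emph{Step 4. Conclusion.}
Fix $\eps>0$ and $L\ge1$, and put $Q^*=\gamma_{t_n}+Q_j$. By \eqref{eq-good},
with probability at least $1-\eps$ we have
$\Psi^*_{j-1}+\beta_{j-1}\le C/\eps$. On this event, \eqref{eq-offset} and
\eqref{eq-drift} show that $Q^*\subset\mathcal B$ and that $\mathcal A$ occurs,
provided $\Lambda=\Lambda(\eps,L)$ is large enough. Here we use that $a<1$. The
choice of $\Lambda$ does not depend on $n$, $j$, $\Pi$ or $\Pi'$. Now
\[
G_j=f(\gamma_{t_j})-\frac1{|Q^*|}\int_{Q^*}f\,d\zeta+\Phi_j^* .
\]
On the event above we estimate the right-hand side by \eqref{eq-good} and
\eqref{eq-flat}. On its complement we use H\"older's inequality and the bound on
$\E|G_j|^{1.05}$. We obtain
\[
\E|G_j|\le C(\eps,L)n^{-1/2}+CL^{-1/20}+C\eps^{1/21}+o(1).
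\]
Since $\delta(t_m,z)=M_m=\E[M_j|\mathcal G_m]$, formula \eqref{eq-MG} gives
$\E|\tilde\delta(t_m,z)|\le2\E|G_j|+o(1)$. We let $\Pi,\Pi'\to I$, then
$n\to\infty$, and finally $L\to\infty$ and $\eps\to0$. This shows that
$\tilde\delta(t_m)\to0$ in $L^1(\Omega\times\T^2)$.

By \eqref{eq-glob}, $|\delta_x(t_m)|_\infty$ is bounded in $L^1(\Omega)$. On the
circle we have
$\sup|g|\le|g|_{L^1}+2(|g|_{L^1}|g'|_\infty)^{1/2}$. Therefore
$\E\int\sup_x|\tilde\delta(t_m,x,y)|\,dy\to0$. As $u-u'=X-X'+\tilde\delta_x$, we
conclude that $\E|u(t_m)-u'(t_m)|_E\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-data}]
By Lemma \ref{lem-det}(i) we may assume that $u_0$ is smooth. Let $\hat u_N$ be
the solution with the datum $u_0+\lambda\Pi_N\xi$, let $u_N$ be given by
\eqref{eq-one} with $\Pi=\Pi_N$, and put $X_N'(t)=P_t(u_0+\lambda\Pi_N\bar\xi)$.
By \eqref{eq-gsup} and \eqref{eq-glob},
\begin{equation}\label{eq-exps}
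\big\||P_t\Pi_N\bar\xi|_\infty\big\|_2\le Ct^{-0.3},\qquad
\big\||u_N(t)|_\infty\big\|_2\le Ct^{-0.55},\qquad 0<t\le1 .
\end{equation}
So Lemma \ref{lem-det}(iii) gives, uniformly in $N$,
\begin{equation}\label{eq-short}
\E|\hat u_N(t)-u_N(t)-X_N'(t)|_E\le Ct^{0.15}.
\end{equation}
At the time $t_m$ the sequence $u_N+X_N'$ converges in probability. By Lemma
\ref{lem-det}(i), for $t\ge t_m$,
\[
\limsup_{N,N'\to\infty}\E\min\big(1,|\hat u_N(t)-\hat u_{N'}(t)|_E\big)
\le Ct_m^{0.15}.
\]
Since $m$ is arbitrary, $\hat u_N(t)$ converges for every $t>0$. Interlacing two
sequences of cut-offs shows that the limit $u(t)$ is the same for both. It
satisfies $u(t)=S_{t-t_m}u(t_m)$ almost surely, which yields the smooth version.
The behaviour as $t\searrow0$ follows from \eqref{eq-short} and
\eqref{eq-trace}.
\end{proof}

\section{The equation with L\'evy white noise}\label{sec-levy}

The amplitudes $\sqrt{\eta_i}$ in \eqref{eq-jumps} need not be summable, so the
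jumps cannot simply be added one after another. We shall instead replace every
small jump by a smoothed one. By \eqref{eq-glob} the resulting error is almost
quadratic in the amplitude, and these errors are summable. The smoothed noise
can be handled by Lemma \ref{lem-det}(iv).

We fix $T>0$ and prove convergence at the time $T$. We may assume that
$1\le p<2$ and that $u_0$ is smooth. We may also assume that $\rho$ is carried
by a bounded interval $(0,\eta_0]$, because for large $\eta_0$ a greater jump in
$[0,T]$ is unlikely. Constants may now depend on $p$, $\rho$, $T$ and $u_0$. Fix
$c\in(0,\frac1p-\frac12)$, and for $0<\eta\le1$ put
\[
\sigma(\eta)=\eta^{1/c},\qquad h(\eta)=\sigma(\eta)^{20}.
\]
Let $\Sigma_\eta$ be the projection onto the Fourier modes $\ell=(\ell_1,\ell_2)$
with $\ell_1=0$ or $|\ell|\le1/h(\eta)$. By a \emph{tame forcing} we mean a
process
\[
\sum_{\tau_i\le t,\ \eta_i\in\mathcal S}\sqrt{\eta_i}\,\Pi\Sigma_{\eta_i}\xi_i ,
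\]
where $\Pi$ is a cut-off and $\mathcal S\subset(0,1]$ is an interval. We denote
by $X_\tau(r)$ the solution at the time $\tau+r$ of the linear equation with
this forcing, started from zero at the time $\tau$.

\begin{lemma}\label{lem-tame}
Uniformly in $\Pi$, $\mathcal S$, $\tau$ and $0\le r\le T$,
\[
\E|X_\tau(r)|_\infty\le Cr^c,\qquad\E|X_\tau(r)|_\infty^2\le C .
\]
If $\Pi\to I$, $\mathcal S=(\kappa,\theta]$ and $\kappa\to0$, then $X_\tau$
converges in $L^2(\Omega;L^\infty(\T^2))$ for each $r$, and in
$L^2(\Omega\times[0,T];L^\infty(\T^2))$.
\end{lemma}

\begin{proof}
We may take $\tau=0$. Given $Z$, the field $X_0(r)$ is Gaussian. By
\eqref{eq-gsup}, for $\eps>0$,
\[
\E\big[|X_0(r)|_\infty^2\,\big|\,Z\big]\le C\sum_{\tau_i<r,\ \eta_i\le1}
\eta_i(r-\tau_i)^{-1-\eps}.
\]
We choose $\eps$ with $(1+\eps)p/2=1-cp$. Raising the sum to the power $p/2<1$
term by term, we get
\[
\E|X_0(r)|_\infty^p\le C\int_0^1\eta^{p/2}\rho(d\eta)\int_0^rs^{-1+cp}\,ds
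\le Cr^{cp}.
\]
If we take the projections $\Sigma_{\eta_i}$ into account, then \eqref{eq-gsup}
gives, for $0<\eps\le1/4$,
\[
\E\big[|X_0(r)|_\infty^2\,\big|\,Z\big]\le C\sum_{\tau_i<r,\ \eta_i\le1}
\eta_ih(\eta_i)^{-4\eps}(r-\tau_i)^{-1+\eps}.
\]
For small $\eps$ we have $\eta h(\eta)^{-4\eps}\le\eta^{p/2}$, so the right-hand
side has a bounded expectation. The last assertion follows from the same
estimate by dominated convergence.
\end{proof}

The next lemma describes the effect of an isolated jump.

\begin{lemma}\label{lem-jump}
Let $0<\sigma\le\min(\tau,1)$, $h=\sigma^{20}$, $\tau+h\le T$ and
$\eta\le\eta_0$ be deterministic. Let $u$ be a random solution of \eqref{eq-B}
with a regular forcing, such that $\||\bar u(\tau-\sigma)|_\infty\|_2\le A$.
Suppose that, on an event $\mathcal I$, the forcing in $(\tau-\sigma,\tau+h]$
consists of a tame forcing and one additional jump $\sqrt\eta\,\Pi'\xi$ at the
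time $\tau$. Here $\Pi'$ is a cut-off and $\xi$ is a white noise. Put
\[
g=S_\sigma u(\tau-\sigma),\qquad u^*(r)=S_r(\sqrt\eta\,\Pi'\xi^\circ),\qquad
X^*(r)=P_r(g+\sqrt\eta\,\Pi'\bar\xi)+X_\tau(r).
\]
Then
\[
\E\big[1_{\mathcal I}\,|u(\tau+h)-u^*(h)-X^*(h)|_E\big]\le C_A\sigma^c .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem-det}(ii),
$|S_ru(\tau-\sigma)|_\infty\le1/r+|\bar u(\tau-\sigma)|_\infty$. We apply Lemma
\ref{lem-det}(iii) on $[\tau-\sigma,\tau)$ with $X'=X_{\tau-\sigma}$. Together
with Lemma \ref{lem-tame} this gives
\[
\E\big[1_{\mathcal I}\,|u(\tau-)-g|_E\big]\le C\sigma^c
+C\int_0^\sigma(1+A+r^{c-1})\,dr\le C_A\sigma^c .
\]
By Lemma \ref{lem-det}(i), we may therefore replace $u(\tau-)$ by $g$. Next we
apply Lemma \ref{lem-det}(iii) on $[\tau,\tau+h]$ to $u^*$ and $X^*$. By
\eqref{eq-exps} and Lemma \ref{lem-tame},
\[
\big\||X^*(r)|_\infty\big\|_2\le C_A\sigma^{-1}r^{-0.3},\qquad
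\big\||u^*(r)|_\infty\big\|_2\le Cr^{-0.55}.
\]
So the expectation of the second error is at most
$C_A\sigma^{-2}h^{0.15}=C_A\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
For $0<\theta\le1$ let $u_N^\theta$ be defined as $u_N$, but with $\xi_i$
replaced by $\Sigma_{\eta_i}\xi_i$ whenever $\eta_i\le\theta$. Smoothing does
not change the averages in $x$. Thus $\bar u_N^\theta=\bar u_N$ solves a linear
equation in one space variable, and \eqref{eq-gsup} shows that
$\||\bar u_N(t)|_\infty\|_2\le A$ for all $N$ and $t\le T$.

\medskip\noindent\emph{Step 1. As $\theta\to0$, we have
$|u_N(T)-u_N^\theta(T)|_E\to0$ in probability, uniformly in $N$.}

For a fixed $N$ the smoothing changes only finitely many jumps in $[0,T]$. We
pass from $u_N^\theta$ to $u_N$ by restoring them one at a time, in order of
decreasing size. Call a jump $(\tau,\eta,\xi)$ \emph{isolated} if the interval
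$[\tau-\sigma(\eta),\tau+\sigma(\eta)]$ lies in $[0,T]$ and contains no other
jump of size at least $\eta$. We have $\sigma(\eta)\le\eta^2$ and
$\rho([\eta,\infty))\le C/\eta$. By the Mecke formula for Poisson processes
\cite[Theorem 4.1]{LP}, the expected number of jumps in $[0,T]$ of size at most
$\theta$ which are not isolated is bounded by
\[
\int_0^\theta2\sigma(\eta)\big(1+T\rho([\eta,\infty))\big)\rho(d\eta)
\le C\int_0^\theta\eta\,\rho(d\eta).
\]

Consider the step at which an isolated jump $(\tau,\eta,\xi)$ is restored, and
put $\sigma=\sigma(\eta)$, $h=h(\eta)$. The two solutions to be compared agree
before $\tau$ and have the same forcing after $\tau$. So their distance at the
time $T$ is at most their distance at the time $\tau+h$. All smaller jumps are
still smoothed. Hence Lemma \ref{lem-jump} applies to both solutions, with
$\mathcal S=(\kappa_N,\eta)$, with the same $X^*$, and with $\Pi'=\Pi_N$ and
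$\Pi'=\Pi_N\Sigma_\eta$ respectively. Let $u_1^*$ and $u_2^*$ be the two
corresponding functions $u^*$. In the notation of Section \ref{sec-one},
\[
u_1^*(h)-u_2^*(h)=\sqrt\eta\,P_h\Pi_N(I-\Sigma_\eta)\xi^\circ
+\partial_x(\tilde v_1-\tilde v_2)(h).
\]
We use \eqref{eq-glob} with $\lambda=\sqrt\eta$ and a small $\eps$, and obtain
\[
\E|u_1^*(h)-u_2^*(h)|_E\le\Big(\eta\sum_{|\ell|>1/h}e^{-8\pi^2|\ell|^2h}\Big)^{1/2}
+C\eta h^{-\eps}\le C\eta^{p/2}.
\]
The error in Lemma \ref{lem-jump} is $C\sigma^c=C\eta$. By the Mecke formula,
the expected sum of the distances over all steps at which an isolated jump is
restored is at most $CT\int_0^\theta\eta^{p/2}\rho(d\eta)$. This quantity and
the bound on the number of non-isolated jumps both tend to zero with $\theta$.

\medskip\noindent\emph{Step 2. For a fixed $\theta$, the sequence
$u_N^\theta(T)$ converges in probability.}

We take $N$ so large that $\kappa_N<\theta$. We condition on the times and sizes
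of the jumps greater than $\theta$, which we call large. There are finitely many
of them in $[0,T]$, and almost surely their times lie in $(0,T)$. Between them
the forcing is tame, with $\mathcal S=(\kappa_N,\theta]$.

Suppose that a sequence of initial data at a time $r$ converges in $E$, in
probability. Then so do the solutions driven by the tame forcing, at any later
time. Indeed, by Lemma \ref{lem-det}(i) the data may be replaced by one smooth
random function close to their limit. The claim then follows from Lemma
\ref{lem-det}(iv) and Lemma \ref{lem-tame}.

It remains to cross a large jump $(\tau,\eta,\xi)$. Assume that $u_N^\theta(r)$
converges for all $r<\tau$. Let $\sigma$ be so small that
$[\tau-\sigma,\tau+\sigma]$ lies in $[0,T]$ and contains no other large jump. We
apply Lemma \ref{lem-jump} with $\Pi'=\Pi_N$, and with a constant $A$ which
depends on the conditioning but not on $N$ or $\sigma$. The function $g$
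converges by assumption, so $X^*(h)$ converges. The function $u^*(h)$ converges
by Proposition \ref{prop-conv}. Thus $u_N^\theta(\tau+h)$ lies within
$C_A\sigma^c$, in expectation, of a convergent sequence. By the preceding
paragraph and Lemma \ref{lem-det}(i), the same holds at every later time before
the next large jump. Letting $\sigma\to0$, we obtain convergence at all times
between $\tau$ and that jump. Induction over the large jumps completes Step 2.

\medskip
Steps 1 and 2 show that $u_N(T)$ is a Cauchy sequence in probability.
Interlacing two approximating sequences shows that the limit does not depend on
them. Taking $\kappa_N=0$, we see that it is adapted to $Y$. The contraction
property follows from Lemma \ref{lem-det}(i).
\end{proof}

\begin{remark}
As usual for singular equations, uniqueness in Theorems \ref{thm-main} and
\ref{thm-data} means independence of the regularization. We make no claim about
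arbitrary weak solutions. Theorem \ref{thm-main} does not cover subordinators
with a drift, nor those which belong to $\Sub(2)$ only. The proof uses Oleinik's
inequality and the fact that the transport acts in a single direction, so it
does not apply to the Navier--Stokes equations.
\end{remark}

\section{The one dimensional problem}\label{sec-1d}

In one dimension a white noise jump is subcritical, and Lemma \ref{lem-det}(iv)
is enough to answer the question of \cite{BZ}, for every subordinator. The
definition of a solution in \cite{BZ} requires $|u(t)|_{L^2}$ to be locally
bounded. This has to be relaxed, because $u$ has the same jumps as $Y$ and these
do not belong to $L^2$.

\begin{theorem}\label{thm-1d}
Let $Y$ be given by \eqref{eq-Y}, with $H=L^2(0,1)$ and an arbitrary
subordinator $Z$. Let $u_0\in L^2(0,1)$ and $f\in H^{-1}(0,1)$, and let $X$ solve
$dX=(X_{xx}+f)\,dt+dY$, $X(0)=u_0$, with Dirichlet boundary conditions. Almost
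surely, for every $T$, equation \eqref{eq-HJ} with Neumann boundary conditions
has a unique continuous weak solution $v$ on $[0,T]\times[0,1]$ with
$v_x\in L^2((0,T)\times(0,1))$. The process $u=X+v_x$ is adapted, belongs to
$L^2((0,T)\times(0,1))$, and satisfies
\[
\lb u(t)-u_0,\psi\rb=\int_0^t\Big(\lb u,\psi''\rb+\tfrac12\lb u^2,\psi'\rb
+\lb f,\psi\rb\Big)ds+\lb Y(t),\psi\rb
\]
for all $t\ge0$ and $\psi\in H^2(0,1)\cap H^1_0(0,1)$.
\end{theorem}

\begin{proof}
We extend $X$ to an odd function and $v$ to an even function on a circle of
length $2$. By \eqref{eq-gsup}, given $Z$, the stochastic part of $X(t)$ has a
mean square supremum at most $C\int_0^t(t-s)^{-3/4}dZ(s)$. This is locally
integrable in $t$. The part due to $u_0$ is at most $Ct^{-1/4}$, and the part
due to $f$ is bounded in $H^1_0$. Hence $X\in L^2(0,T;L^\infty)$, and the partial
sums $X^N$ of its sine series converge to $X$ in this space, in probability.

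By Lemma \ref{lem-det}(iv), the corresponding solutions $v^N$ converge
uniformly. Put $u^N=X^N+v^N_x$. Integrating \eqref{eq-HJ}, we get
$\iint(u^N)^2=-2\int v^N(T)$, and this is bounded in probability. Multiplying
the equation for $v^N-v^{N'}$ by $v^N-v^{N'}$, we get
\[
\iint(v^N_x-v_x^{N'})^2\le\tfrac12\sup|v^N-v^{N'}|\iint\big((u^N)^2+(u^{N'})^2\big).
\]
So $u^N$ converges in $L^2((0,T)\times(0,1))$, and we may pass to the limit in
the weak formulations of both equations.

For uniqueness, let $v$ be any solution in the stated class and put
$\varphi=e^{-v/2}$. Mollifying in $x$ justifies the chain rule, which gives the
linear equation
\[
\varphi_t=\varphi_{xx}-X\varphi_x+\tfrac14X^2\varphi,\qquad\varphi(0)=1 .
\]
The difference $w$ of two solutions satisfies
$\frac d{dt}|w|_{L^2}^2\le C|X|_\infty^2|w|_{L^2}^2$, and so it vanishes by
Gronwall's lemma.
\end{proof}

\end{document}
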